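\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The rim hook rule by a column operation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Schubert classes in a Grassmannian multiply as Schur polynomials do,
provided that partitions too large for a certain rectangle are thrown away.
Bertram, Ciocan-Fontanine and Fulton \cite{BCF} found what must be done with
these partitions in quantum cohomology: one strips off rim hooks, each at the
cost of a factor $\pm q$. The purpose of this note is to obtain their rule
from a single column operation on a determinant.

Let $k$ and $l$ be positive integers with sum $n$, and let $X$ be the
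Grassmannian of $l$-dimensional subspaces of $\mathbb C^n$. Take variables
$q,\sigma_1,\dots,\sigma_k$, and put $\sigma_0=1$ and $\sigma_i=0$ for $i<0$
or $i>k$. For a partition $\lambda$ with at most $r$ parts, write
\begin{equation}\label{def}
\sigma_\lambda=\det(\sigma_{\lambda_i+j-i})_{1\le i,j\le r},
\end{equation}
which does not depend on $r$. Let $Y_d=\sigma_{(1^d)}$, with $Y_0=1$. All our
calculations take place in the ring
\begin{equation}\label{ring}
\Lambda=\mathbb Z[q,\sigma_1,\dots,\sigma_k]\big/
\bigl(Y_{l+1},\dots,Y_{n-1},\,Y_n+(-1)^kq\bigr).
\end{equation}
The conjugate of $\lambda$ is denoted by $\widetilde\lambda$, and
$\lambda\subset l\times k$ means that $\lambda$ has at most $l$ rows and at
most $k$ columns.

We start from the same facts as \cite{BCF}. The ring $\Lambda$ is the small
quantum cohomology ring of $X$ (\cite{W}, \cite{ST}). For
$\lambda\subset l\times k$, the element $\sigma_\lambda$ is the class of the
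Schubert variety $\Omega_\lambda$ \cite{Be}, so these elements are a basis of
$\Lambda$ over $\mathbb Z[q]$. The \emph{quantum Littlewood--Richardson
numbers} are the coefficients in
\begin{equation}\label{qlr}
\sigma_\lambda\,\sigma_\mu=\sum N_{\lambda\mu}^{\nu}(l,k)\,q^m\sigma_\nu ,
\end{equation}
where $\lambda,\mu,\nu\subset l\times k$ and $|\lambda|+|\mu|=|\nu|+mn$. They
are the Gromov--Witten invariants that count rational curves of degree $m$
through general translates of $\Omega_\lambda$, $\Omega_\mu$ and
$\Omega_{\nu^\vee}$, with $\nu^\vee=(k-\nu_l,\dots,k-\nu_1)$.

The classical numbers $N_{\lambda\mu}^{\varrho}$ are the coefficients in the
product of Schur functions
\begin{equation}\label{lr}
s_\lambda\,s_\mu=\sum N_{\lambda\mu}^{\varrho}\,s_\varrho ,
\end{equation}
where $s_\lambda=\det(h_{\lambda_i+j-i})$ and $h_1,h_2,\dots$ are independent
variables \cite[Ch.~I]{M}. Substituting $\sigma_i$ for $h_i$ makes (\ref{lr})
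an identity in $\Lambda$. To reach (\ref{qlr}) one has to evaluate
$\sigma_\varrho$ when $\varrho$ has more than $l$ rows, and this is what the
Main Lemma of \cite{BCF} does.

The original proof has three steps. An induction shows that the infinite
sequence $Y_0,Y_1,\dots$ repeats after $n$ terms, up to a factor $\pm q$. The
dual Jacobi--Trudi identity converts (\ref{def}) into a determinant in the
$Y_d$. A permutation of its rows then gives the sign. The shortest treatment
known to us is Buch's \cite[\S7]{Bu}, which proves the transposed rule in a
formulation due to Sottile. It has the same induction, and it calls on the
dual identity to dispose of the partitions with more than $l$ rows. There is
also an approach through exterior powers, developed by Gatto \cite{G} and by
Laksov and Thorup \cite{LT}, and used by Anderson and Nigro \cite{AN} to
derive the equivariant rule. There the removal of a rim hook is the reduction
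modulo $n$ of an index in a wedge product, once Schubert classes have been
identified with wedge products.

The proof in Section 2 keeps only the last of the three steps. It needs no
induction, no identity from the theory of symmetric functions, and no second
model of the ring. We pad the matrix in (\ref{def}) with columns of the
identity matrix, placed according to the boundary of $\lambda$, and the
relations (\ref{ring}) then apply directly to one column.

The materials are old. Writing the relations as a factorization goes back to
Witten \cite{W}, and occurs also in \cite[\S4]{BCF}. The description of rim
hooks by boundary steps is classical (cf.\ \cite[\S2.7]{JK}). Reducing powers
of a variable modulo a polynomial is the idea of the exterior power approach,
which is the nearest relative of ours, and doing so by adjoining shifts of
the polynomial to a matrix is Sylvester's device for resultants. What we
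believe to be new is the use of the padded determinant (\ref{pad}) to prove
the rule from the definition (\ref{def}).

For completeness, Section 3 deduces the other multiplication formula of
\cite{BCF}, for quantum Kostka numbers.

\section{The rim hook rule}

Let $\lambda$ be a partition with $\lambda_1\le k$. Its \emph{rim} is the set
of boxes $(i,j)\in\lambda$ with $(i+1,j+1)\notin\lambda$. An \emph{$n$-rim}
consists of $n$ consecutive boxes of the rim, running northeast from the
bottom box of a column. It is a \emph{rim $n$-hook} if it stops at the end of
a row, and it is \emph{illegal} otherwise. Its \emph{width} is the number of
columns it meets.

Place $\lambda$ in a rectangle with $r$ rows and $k$ columns. The boundary
between $\lambda$ and its complement is a path from the northeast corner to
the southwest corner, whose steps we number $0,1,\dots,r+k-1$. The vertical
step in row $i$ and the horizontal step in column $j$ have the numbers
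\[
v_i=k-\lambda_i+i-1\qquad\text{and}\qquad k+\widetilde\lambda_j-j .
\]
If an $n$-rim begins just above the horizontal step $p$, then step $p-n$ is
the one arriving at the southeast corner of its last box. This gives the
usual dictionary.
\begin{itemize}
\item[(a)] For an illegal $n$-rim, steps $p-n$ and $p$ are both horizontal.
Such a pair of steps also exists if $\lambda_{l+1}>0$ and there is no $n$-rim.
Indeed, the whole rim then has $\widetilde\lambda_1+\lambda_1-1<n$ boxes, so
$p=k+\widetilde\lambda_1-1$ satisfies $0\le p-n<v_1$.
\item[(b)] Rim $n$-hooks correspond to pairs of a vertical step $p-n$ and a
horizontal step $p$. The width is the number of horizontal steps among
$p-n,\dots,p$. Removing the hook exchanges the directions of steps $p-n$ and
$p$; the steps between them move one unit north and west, and keep their
directions.
\end{itemize}

\begin{mainlemma}[\cite{BCF}]
Let $\lambda$ be a partition with $\lambda_1\le k$.

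{\rm(A)} We have $\sigma_\lambda=0$ when $\lambda$ has an illegal $n$-rim,
and also when it has more than $l$ rows but no $n$-rim.

{\rm(B)} If $\lambda/\mu$ is a rim $n$-hook of width $w$, then
$\sigma_\lambda=(-1)^{k-w}q\,\sigma_\mu$.
\end{mainlemma}

\begin{proof}
In $\Lambda[x]$, put
\[
f=x^k+\sigma_1x^{k-1}+\dots+\sigma_k,\qquad
g=x^l-Y_1x^{l-1}+\dots+(-1)^lY_l .
\]
For $1\le d\le n$, the expansion of $Y_d$ along its first row reads
$\sum_{i=0}^d(-1)^iY_i\,\sigma_{d-i}=0$. The terms with $i\le l$ make up the
coefficient of $x^{n-d}$ in $fg$. By (\ref{ring}), the others vanish, except
for $(-1)^nY_n=-(-1)^lq$ when $d=n$. Hence
\begin{equation}\label{fg}
fg=x^n+(-1)^lq .
\end{equation}

Write $f,xf,\dots,x^{r-1}f$, in this order, on the vertical steps of the
boundary of $\lambda$, and write $x^p$ on each horizontal step $p$. Let
$M_\lambda$ be the square matrix whose column $p$ lists the coefficients of
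$1,x,\dots,x^{r+k-1}$ in the polynomial on step $p$. The columns of the
horizontal steps agree with those of the identity matrix, so
$\det M_\lambda$ is the principal minor on $v_1,\dots,v_r$. The $(i,j)$ entry
of this minor is the coefficient of $x^{v_i}$ in $x^{j-1}f$, which is
$\sigma_{\lambda_i+j-i}$. Thus
\begin{equation}\label{pad}
\det M_\lambda=\sigma_\lambda .
\end{equation}

Now let $p\ge n$ be a horizontal step. Since $x^{p-n}g$ has degree $p-k<r$,
the polynomial
\[
x^{p-n}gf=x^p+(-1)^lq\,x^{p-n}
\]
is a linear combination of the columns $f,xf,\dots,x^{r-1}f$. Subtract it
from column $p$. The result is
\begin{equation}\label{op}
\sigma_\lambda=(-1)^{l-1}q\,\det M',
\end{equation}
where $M'$ is $M_\lambda$ with $x^{p-n}$ in place of $x^p$.

If step $p-n$ is horizontal, two columns of $M'$ are equal. In view of (a),
this proves (A). If it is vertical, let $\lambda/\mu$ be the hook given by
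(b). Among the steps $p-n,\dots,p$ of $\lambda$, exactly $h=n+1-w$ are
vertical. In these $h$ places and in place $p$, the matrices $M'$ and $M_\mu$
have the columns
\[
x^af,\ \dots,\ x^{a+h-1}f,\ x^{p-n}
\qquad\text{and}\qquad
x^{p-n},\ x^af,\ \dots,\ x^{a+h-1}f
\]
respectively, for some $a$, and elsewhere they agree. So
$\det M'=(-1)^h\sigma_\mu$. As $l-1+h=2l+k-w$, equation (\ref{op}) is (B).
\end{proof}

The product formula follows as in \cite{BCF}. Substitute $\sigma_i$ for $h_i$
in (\ref{lr}). If $\varrho_1>k$, the first row of the matrix defining
$\sigma_\varrho$ is zero. Otherwise, take rim $n$-hooks off $\varrho$ for as
long as possible. If their widths are $w_1,\dots,w_m$ and what is left is
$\nu$, then (B) gives
\[
\sigma_\varrho=\epsilon(\varrho/\nu)\,q^m\sigma_\nu,\qquad
\epsilon(\varrho/\nu)=\prod_{i=1}^m(-1)^{k-w_i}.
\]
Any $n$-rim of $\nu$ is illegal, so by (A) we have $\sigma_\varrho=0$ unless
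$\nu\subset l\times k$. In that case $\sigma_\nu$ is a basis element, and
therefore $\nu$, $m$ and $\epsilon(\varrho/\nu)$ depend only on $\varrho$.
Comparing with (\ref{qlr}), we obtain the rule.

\begin{corollary}[\cite{BCF}]
Suppose that $\lambda,\mu,\nu\subset l\times k$ and
$|\lambda|+|\mu|=|\nu|+mn$ with $m\ge0$. The degree $m$ Gromov--Witten
invariant of $\Omega_\lambda$, $\Omega_\mu$ and $\Omega_{\nu^\vee}$ is
\[
N_{\lambda\mu}^{\nu}(l,k)
=\sum_{\varrho}\epsilon(\varrho/\nu)\,N_{\lambda\mu}^{\varrho},
\]
where $\varrho$ runs through the partitions with at most $k$ columns that
reduce to $\nu$ by the removal of $m$ rim $n$-hooks. Being a count of curves,
this signed sum is nonnegative.\qed
\end{corollary}

\begin{example}
Let $k=l=2$, so that $fg=x^4+q$, and let $\lambda=(2,2,1)$. With $r=3$, the
vertical steps are $0,1,3$, and
\[
M_\lambda=(f,\,xf,\,x^2,\,x^2f,\,x^4)=
\begin{pmatrix}
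\sigma_2&0&0&0&0\\
\sigma_1&\sigma_2&0&0&0\\
1&\sigma_1&1&\sigma_2&0\\
0&1&0&\sigma_1&0\\
0&0&0&1&1
\end{pmatrix}.
\]
Subtracting $gf$ from the last column and permuting four columns cyclically,
we find
\[
\sigma_{(2,2,1)}=-q\det(f,\,xf,\,x^2,\,x^2f,\,1)
=q\det(1,\,f,\,x^2,\,xf,\,x^2f)=q\,\sigma_1 .
\]
\end{example}

\begin{example}
Again let $k=l=2$. In $s_{(1,1)}^2=s_{(2,2)}+s_{(2,1,1)}+s_{(1,1,1,1)}$, the
last two shapes are rim $4$-hooks, of widths $2$ and $1$. Hence
$\sigma_{(1,1)}^2=\sigma_{(2,2)}+q-q=\sigma_{(2,2)}$.
\end{example}

\section{Quantum Kostka numbers}

Given $\nu\subset l\times k$, let $\nu[m]$ be the result of attaching $m$
successive rim $n$-hooks to $\nu$, each occupying columns $1$ through $k$.
Following \cite{BCF}, a semistandard tableau of shape $\varrho/\lambda$, with
$\varrho_1\le k$, is said to be \emph{proper} if, whenever a box $(l+j,1)$
with $j\ge1$ holds an entry $i$, the box $(j,k)$ belongs to $\lambda$ or holds
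an entry at most $i$.

\begin{proposition}[\cite{BCF}]
Let $\lambda,\nu\subset l\times k$ and $0\le\mu_1,\dots,\mu_s\le k$. The
coefficient of $q^m\sigma_\nu$ in
$\sigma_{\mu_1}\cdots\sigma_{\mu_s}\,\sigma_\lambda$ equals the number of
proper tableaux of shape $\nu[m]/\lambda$ and content $(\mu_1,\dots,\mu_s)$.
\end{proposition}

No novelty is claimed for this deduction. It is the argument of
\cite[\S3]{BCF}, arranged as an iterated Pieri rule in the manner of
\cite{GW} and \cite{P}.

\begin{proof}
Call a partition $\varrho$ with $\varrho_1\le k$ \emph{admissible} if
$\widetilde\varrho_1-\widetilde\varrho_k\le l$, that is, if its first and last
horizontal steps are less than $n$ apart. By (b), moving the first horizontal
step of an admissible partition $n$ places forward attaches a hook of width
$k$, and the result is admissible. If an admissible partition has more than
$l$ rows, its last horizontal step is at least $n$; moving that step $n$
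places back removes a hook of width $k$ and leaves an admissible partition.
So the admissible partitions are exactly the $\nu[m]$, each occurring once,
and $\sigma_{\nu[m]}=q^m\sigma_\nu$ by (B).

The classical Pieri rule \cite[I.5]{M} gives
$\sigma_a\,\sigma_\varrho=\sum\sigma_\pi$, where $\pi_1\le k$ and
$\pi/\varrho$ is a horizontal strip of $a$ boxes. If $\varrho$ is admissible
and $\pi$ is not, the first and last horizontal steps of $\pi$ are exactly $n$
apart, and $\sigma_\pi=0$ by (\ref{op}). Consequently
\[
\sigma_{\mu_1}\cdots\sigma_{\mu_s}\,\sigma_\lambda=\sum\sigma_{\varrho(s)},
\]
summed over the chains $\lambda=\varrho(0)\subset\dots\subset\varrho(s)$ of
admissible partitions in which $\varrho(i)/\varrho(i-1)$ is a horizontal strip
of $\mu_i$ boxes. Fill this strip with the entry $i$. Admissibility of
$\varrho(i)$ says that it contains $(j,k)$ whenever it contains $(l+j,1)$, for
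$j\ge1$, so the chains correspond exactly to the proper tableaux.
\end{proof}

\begin{thebibliography}{BCF}

\bibitem[AN]{AN} D. Anderson and A. Nigro, \emph{Minuscule Schubert calculus
and the geometric Satake correspondence}, arXiv:1907.08102.

\bibitem[Be]{Be} A. Bertram, \emph{Quantum Schubert calculus}, Adv. Math.
\textbf{128} (1997), 289--305.

\bibitem[BCF]{BCF} A. Bertram, I. Ciocan-Fontanine and W. Fulton,
\emph{Quantum multiplication of Schur polynomials}, J. Algebra \textbf{219}
(1999), 728--746; arXiv:alg-geom/9705024.

\bibitem[Bu]{Bu} A. S. Buch, \emph{Quantum cohomology of Grassmannians},
Compositio Math. \textbf{137} (2003), 227--235. The section number refers to
arXiv:math/0106268.

\bibitem[G]{G} L. Gatto, \emph{Schubert calculus via Hasse--Schmidt
derivations}, Asian J. Math. \textbf{9} (2005), 315--322.

\bibitem[GW]{GW} F. M. Goodman and H. Wenzl, \emph{Littlewood--Richardson
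coefficients for Hecke algebras at roots of unity}, Adv. Math. \textbf{82}
(1990), 244--265.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation Theory of
the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[LT]{LT} D. Laksov and A. Thorup, \emph{A determinantal formula for
the exterior powers of the polynomial ring}, Indiana Univ. Math. J.
\textbf{56} (2007), 825--845.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[P]{P} A. Postnikov, \emph{Affine approach to quantum Schubert
calculus}, Duke Math. J. \textbf{128} (2005), 473--509.

\bibitem[ST]{ST} B. Siebert and G. Tian, \emph{On quantum cohomology rings of
Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math.
\textbf{1} (1997), 679--695.

\bibitem[W]{W} E. Witten, \emph{The Verlinde algebra and the cohomology of the
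Grassmannian}, arXiv:hep-th/9312104.

\end{thebibliography}

\end{document}
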